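\documentclass[12pt]{amsart}
\usepackage{amssymb,amsxtra,amsmath,amsfonts}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Recursion and constraints for $A_N$-singularity]{A short proof of the
topological recursion and the $\mathcal{W}$-constraints for $A_N$-singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\em 2020 Math. Subj. Class.} 14D05, 14N35, 17B69}

\begin{abstract}
Milanov proved that the total descendant potential of $A_N$-singularity obeys a
recursion of Bouchard--Eynard type, and that the dilaton shift converts this
recursion into $\W$-constraints. We prove both statements directly from
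Givental's formula and the Virasoro constraints for a point. The constraints are
checked with the help of B\'ezout's formula for the residue pairing, and the
recursion is the partial fraction decomposition of their generating function.
\end{abstract}

\maketitle

\section{Introduction}

Givental's formula \cite{G1,G2} builds a total descendant potential out of a
semi-simple Frobenius manifold and several copies of the Witten--Kontsevich
$\tau$-function. For $A_N$-singularity one wants to expand the potential at the
origin, which for $N>1$ is not a semi-simple point. Milanov \cite{M} showed that
the expansion is computed by a recursion of Bouchard--Eynard type, and that the
operators of this recursion are modes of generators of the $\W$-algebra. His proof
starts from the local Eynard--Orantin recursion \cite{DOSS,M2}, turns it into a
contour integral by an iterated residue computation modelled on \cite{BE}, and uses
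the known regularity of the ancestor potential at the origin (see \cite{G2,M3}). The
comparison with the $\W$-algebra rests on an identity for sums over roots of unity,
proved by Lewanski in an appendix to \cite{M}.

There are other routes to the recursion. In \cite[Theorem 7.3]{DNOPS}, where it is
attributed to Bouchard and Eynard, it is obtained from a limit of spectral curves
(see \cite{BBCKS} for such limits). One can also combine the $\W$-constraints of
Bakalov and Milanov \cite{BM} with the general theory of higher loop equations
\cite{BBCCN,BKS}, or go through the KP hierarchy and the string equation (see
\cite{GJYZ}). The proof given here borrows ideas from several of these works, as
explained in Section \ref{sec:method}, but it does not use their theorems. We need
only the definition of the potential and the Virasoro constraints for a point.

\subsection{Results}

We follow the notation of \cite{M}. Put $h=N+1$ and $\eta=e^{2\pi\sqrt{-1}/h}$. The
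total descendant potential
$\D=\exp\big(\sum_{g\geq 0}\hbar^{g-1}\F^{(g)}(\mathbf{t})\big)$, whose definition is
recalled in Section \ref{sec:anc}, depends on variables $t_{k,a}$, where $k\geq 0$
and $1\leq a\leq N$. Put
\[
x_{k,a}=\frac{t_{k,a}}{(h-a)(2h-a)\cdots(kh-a)} .
\]
For $1\leq i\neq j\leq h$ consider the linear operators and the propagators
\begin{align*}
X_j&=\sum_{k,a}\eta^{-ja}\lambda^{-a/h}\Big(\hbar^{-1/2}\lambda^k x_{k,a}
+\hbar^{1/2}(a+kh)\lambda^{-k-1}\frac{\partial}{\partial x_{k,h-a}}\Big),\\
P_{ij}&=\frac{\eta^{i+j}}{(\eta^i-\eta^j)^2}\,\lambda^{-2}.
\end{align*}
To a subset $J\subset\{1,\dots,h\}$ we attach the operator
\begin{equation}\label{XJ}
X_J=\sum_M\ \prod_{\{i,j\}\in M}P_{ij}\ \ {:}\prod_{j\in J\setminus\bigcup M}X_j\,{:}\,,
\end{equation}
where $M$ runs over all collections of disjoint two-element subsets of $J$, and the
normal ordering puts the derivatives on the right. The series
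$\Omega^{(g)}_J(\lambda;\mathbf{t})$ are defined by
\[
X_J\,\D=\Big(\sum_{g\geq 0}\hbar^{g-|J|/2}\,\Omega^{(g)}_J\Big)\D .
\]

\begin{theorem}[{\cite[Theorem 1.1]{M}}]\label{t1}
For all $g,m\geq 0$ and $1\leq a\leq N$,
\[
((m+1)h-a)\frac{\partial\F^{(g)}}{\partial x_{m,a}}=
-\Res_{\lambda=0}\frac1h\sum_{i=1}^h\sum_{J}
\frac{\eta^{-ia}\lambda^{m+1-(a+|J|)/h}}{\prod_{j\in J}(\eta^i-\eta^j)}\,
\Omega^{(g)}_{J\cup\{i\}}\,d\lambda,
\]
where $J$ runs over the non-empty subsets of $\{1,\dots,h\}\setminus\{i\}$.
\end{theorem}

\subsection{$\W$-constraints}

Let us allow $J$ to be empty and put
\begin{equation}\label{L}
L_{m,a}=\Res_{\lambda=0}\frac1h\sum_{i=1}^h\sum_{J\not\ni i}
\frac{\eta^{-ia}\lambda^{m+1-(a+|J|)/h}}{\prod_{j\in J}(\eta^i-\eta^j)}\,
\hbar^{(|J|-1)/2}X_{J\cup\{i\}}\,d\lambda .
\end{equation}
The terms with $J=\emptyset$ add up to $((m+1)h-a)\,\partial/\partial x_{m,a}$, so
Theorem \ref{t1} says exactly that $L_{m,a}\D=0$. The dilaton shift is the
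substitution
\[
q_{k,a}=t_{k,a}-\delta_{k,1}\delta_{a,N}.
\]
Let $e_r$ be the elementary symmetric polynomial of degree $r$ in variables
$\chi_1,\dots,\chi_h$. Its twisted field $X(e_r)$ is the operator $\sum_{|J|=r}X_J$
with every multiplication by $t_{k,a}$ replaced by multiplication by
$q_{k,a}$.\footnote{In \cite{M} the shift is printed with $\delta_{k,0}$, but the
proof there uses the usual shift, as we do. The variable $\lambda$ in Sections 2--4
of \cite{M} is our $\lambda/h$. This changes each constraint by a non-zero constant
factor.}

\begin{theorem}[{\cite[Theorem 1.3]{M}}]\label{t2}
For all $m\geq 0$ and $1\leq a\leq N$,
\[
L_{m,a}=\frac{\hbar^{(N-a)/2}}{h}\,\Res_{\lambda=0}\lambda^m X(e_{h+1-a})\,d\lambda .
\]
Thus the dilaton shift turns the recursion into the constraints
$\Res_{\lambda=0}\lambda^mX(e_{h+1-a})\,\D\,d\lambda=0$.
\end{theorem}

\subsection{The method and its sources}\label{sec:method}

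The proof has two steps. First we show that, at a generic point of the Frobenius
manifold, $X(e_r)$ applied to the ancestor potential is polynomial in $\lambda$.
Near each critical value we factor out the Virasoro field of the vanishing cycle.
This plan is taken from \cite{BM} and goes back to Givental \cite{G2}; see also
\cite{BM0}, and \cite{BE2} for its counterpart on spectral curves. In \cite{BM} the
propagators are given by separate series at infinity and at the critical values, and
an argument with the braid group shows that these series continue one another. Here
the propagators are explicit algebraic functions, and they are matched with the
series by a telescoping sum (Lemma \ref{le:comm}). The identity behind this sum is
a special case of a known property of the Bergman kernel \cite{E}, which for a
polynomial reduces to B\'ezout's formula.

The second step is the partial fraction decomposition \eqref{pf}. Evaluating the
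generating polynomial of the loop equations on the sheets of the curve is a known
way to reach the Bouchard--Eynard recursion (see \cite{Kr,BBCCN,BKS}). We use it as
an identity of rational functions and expand at infinity, which gives an equality of
operators at every point of the Frobenius manifold. At the origin this equality is
Theorem \ref{t2}, so Lewanski's identity is not needed. At a generic point it gives
the global recursion without passing through the local one. That recursion in turn
shows that the ancestor potential is regular at the origin, so no theorem on
analyticity or on limits is needed.

\section{The Frobenius structure}

Let
\[
F(x)=\frac{x^h}{h}+s_1x^{N-1}+\cdots+s_N,\qquad s\in\C^N .
\]
We write $\oint$ for the integral over a large circle divided by $2\pi\sqrt{-1}$.
Let $p_1,\dots,p_N$ be the derivatives of $F$ with respect to the flat coordinates
of the residue pairing (see \cite{Du}). They are polynomials in $s$ and $x$, of degree
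less than $N$ in $x$, and
\begin{equation}\label{flat}
\oint\frac{p_a\,p_b}{F'}\,dx=\delta_{a+b,h},\qquad p_N=1,\qquad p_a|_{s=0}=x^{N-a}.
\end{equation}
Let $H$ be the vector space with basis $\phi_1,\dots,\phi_N$ and pairing
$(\phi_a,\phi_b)=\delta_{a+b,h}$.

\subsection{The periods}

Denote by $w_1,\dots,w_h$ the roots of $hF(x)=\lambda$, so that
\[
hF(x)-\lambda=(x-w_1)\cdots(x-w_h).
\]
Put $D=F'(x)^{-1}\partial_x$. Then $(Df)(w_i)=h\,\partial_\lambda f(w_i)$. The periods
are the values at the roots of the rational functions $\xi^{(n)}_a(x)$, $n\in\Z$,
defined by
\begin{equation}\label{xi}
\xi_a^{(0)}=\frac{p_a}{F'},\qquad D\xi^{(n)}_a=\xi^{(n+1)}_a,\qquad
\sum_{i=1}^h\xi^{(n)}_a(w_i)=0 .
\end{equation}
The last condition holds for $n=0$, because the sum equals
$h\oint p_a\,dx/(hF-\lambda)=0$, and hence for $n>0$. For $n<0$ it fixes the constants
of integration, and $\xi_a^{(n)}$ is a polynomial in $s$ and $x$. Note that
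$\xi_N^{(-1)}=x$. At $s=0$ we take $w_j=\eta^j\lambda^{1/h}$, and for $k\geq 0$ we have
\begin{equation}\label{xi0}
\xi_a^{(-k)}=\frac{x^{kh-a}}{(h-a)\cdots(kh-a)},\qquad
(-1)^{k+1}\xi_a^{(k+1)}=\frac{a(a+h)\cdots(a+kh)}{x^{a+(k+1)h}} .
\end{equation}
The propagators will be values of the kernel
\[
B(x,y)=D_xD_y\log(x-y)=\frac{1}{F'(x)F'(y)(x-y)^2}.
\]

\begin{lemma}\label{le:B}
The kernel satisfies
\begin{align}
\sum_{j=1}^hB(y,w_j)&=\big(F(y)-\lambda/h\big)^{-2},\label{B1}\\
(D_x+D_y)B(x,y)&=-\sum_{a=1}^N\xi_a^{(1)}(x)\,\xi_{h-a}^{(1)}(y).\label{B2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{B1}, apply $h\,\partial_\lambda D_y$ to
$\sum_j\log(y-w_j)=\log(hF(y)-\lambda)$. For \eqref{B2} we use B\'ezout's formula
\[
\frac{F'(x)-F'(y)}{x-y}=\sum_{a=1}^Np_a(x)\,p_{h-a}(y).
\]
It holds because both sides have degree less than $N$ in $x$, and both give $p_b(y)$
when integrated against $p_b(x)\,dx/F'(x)$. Dividing by $-F'(x)F'(y)$ we get
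$(D_x+D_y)\log(x-y)=-\sum_a\xi_a^{(0)}(x)\,\xi^{(0)}_{h-a}(y)$. Now apply $D_xD_y$.
\end{proof}

\subsection{The total ancestor potential}\label{sec:anc}

Here we recall the definition of the potential (see \cite{G1} and
\cite[Sections 2, 5, 6]{G2}) and the one theorem that we use. Put
$\epsilon=\hbar^{1/2}$. The Witten--Kontsevich $\tau$-function is
\[
\D_{\rm pt}(\hbar;Q)=\exp\sum_{g,n}\frac{\hbar^{g-1}}{n!}
\int_{\overline{\mathcal{M}}_{g,n}}\prod_{j=1}^n\big(Q(\psi_j)+\psi_j\big),
\qquad Q(z)=\sum_{k\geq 0}Q_kz^k .
\]
Its Virasoro constraints \cite{Ko,DVV} state that
\begin{equation}\label{vir}
\Big({:}\varphi(\zeta)^2{:}+\frac1{4\zeta^4}\Big)\D_{\rm pt}
\quad\text{has no negative powers of }\zeta,
\end{equation}
where
\[
\varphi(\zeta)=\sum_{k\geq 0}\Big(\frac{\zeta^{2k-1}}{(2k-1)!!}\,\frac{Q_k}{\epsilon}
+\frac{(2k+1)!!}{\zeta^{2k+3}}\,\epsilon\frac{\partial}{\partial Q_k}\Big).
\]

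Put $\mathbf{q}(z)=\sum q_{k,a}\phi_az^k$. Vectors of $H(\!(z)\!)$ are quantised by
the rules
\[
(\phi_az^k)\sphat=-\epsilon\,\partial/\partial q_{k,a},\qquad
(\phi_{h-a}(-z)^{-k-1})\sphat=q_{k,a}/\epsilon .
\]
The same rules apply to $\C^N$, with its self-dual standard basis $E_1,\dots,E_N$ and
the variables $\mathbf{Q}(z)=\sum_iQ^i(z)E_i$, $Q^i(z)=\sum_kQ_k^iz^k$.

We call $s$ {\em generic} if $F$ has $N$ distinct critical values $u_1,\dots,u_N$.
For such $s$, choose near the $i$-th critical point a coordinate $\zeta$ with
$F=u_i+\zeta^2/2$, and let $\sqrt{\Delta_i}$ be the value of $d\zeta/dx$ at that point.
The series $R(z)$, which is Givental's $\Psi R$ and takes values in
$\operatorname{Hom}(\C^N,H)$, is given by the stationary phase expansions of
$(-2\pi z)^{-1/2}\int e^{(F-u_i)/z}p_a\,dx$. That is,
\begin{equation}\label{R}
(R(z)E_i,\phi_a)=\sum_{l\geq 0}(2l-1)!!\,c_{a,2l}\,(-z)^l,\qquad
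\text{where}\quad p_a\,dx=\sum_{n\geq 0}c_{a,n}\zeta^n\,d\zeta .
\end{equation}
It is symplectic, i.e., $(R(-z)E_i,R(z)E_j)=\delta_{ij}$, and its quantisation is
\begin{gather*}
(\widehat{R}\,G)(\mathbf{q})=\exp\Big(\frac\hbar2\sum V^{ij}_{kl}
\frac{\partial^2}{\partial Q^i_k\partial Q^j_l}\Big)G\,\Big|_{\mathbf{Q}=R^{-1}\mathbf{q}}\,,\\
\sum_{k,l}V^{ij}_{kl}z_1^kz_2^l=\frac{\delta_{ij}-(R(-z_1)E_i,R(-z_2)E_j)}{z_1+z_2}.
\end{gather*}
It has the defining property of a quantised symplectic transformation:
\begin{equation}\label{conj}
(R\,\mathbf{f})\sphat\ \widehat{R}=\widehat{R}\ \widehat{\mathbf{f}},\qquad
\mathbf{f}\in\C^N[z,z^{-1}].
\end{equation}
The total ancestor potential is
\begin{equation}\label{anc}
\A_s=\widehat{R}\ \prod_{i=1}^N\D_{\rm pt}\big(\hbar\Delta_i;\sqrt{\Delta_i}\,Q^i\big),
\end{equation}
expanded at $\mathbf{t}=0$, that is, at $\mathbf{q}=-z\phi_N$. Factors independent of
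$\mathbf{t}$ play no role, and we normalise $\A_s$ to be $1$ at $\mathbf{t}=0$.

We will use the variables $T_{k,a}=t_{k,a}/\epsilon$ and give $T_{k,a}$ the weight
$2k+1$. Then
\begin{equation}\label{tame}
\A_s=\sum_{d\geq 0}\epsilon^dA_d(T),\qquad
A_0=1,\quad A_d\text{ is a polynomial of weight at most }3d .
\end{equation}
Indeed, the $i$-th factor in \eqref{anc} is expanded at a point where
$\sqrt{\Delta_i}\,Q^i=-z+O(z^2)$. Since $\dim\overline{\mathcal{M}}_{g,n}=3g-3+n$, the
genus-$g$ Taylor coefficient of $\log\D_{\rm pt}$ with indices $k_1,\dots,k_n$ at such a
point is a finite sum. It vanishes unless $2g-2+n>0$ and $\sum(2k_j+1)\leq 3(2g-2+n)$,
and after rescaling the variables by $\epsilon$ it comes with the factor
$\epsilon^{2g-2+n}$. In the rescaled variables $\widehat{R}$ is independent of $\epsilon$,
maps polynomials to polynomials, and does not raise the weight.

Finally, $\D$ is defined up to a constant factor as $\widehat{S}_s^{-1}\A_s$, where the
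calibration $S_s$ is holomorphic in $s$ and $S_0=1$. As a series at $\mathbf{t}=0$ it is
therefore
\[
\D=\A_0:=\lim_{s\to 0}\A_s
\]
(see \cite[Section 5]{G2}). The existence of the limit will be part of Theorem
\ref{th:global}.

\section{Twisted fields}

\subsection{Wick's formula}

For $\alpha=\sum_i\alpha_i\chi_i$ and a function $f(x)$, write
$f[\alpha]=\sum_i\alpha_if(w_i)$. Put
\[
X^-_\alpha=\sum_{k,a}\xi_a^{(-k)}[\alpha]\,\frac{q_{k,a}}{\epsilon},\qquad
X^+_\alpha=\sum_{k,a}(-1)^{k+1}\xi_{h-a}^{(k+1)}[\alpha]\,
\epsilon\frac{\partial}{\partial q_{k,a}},
\]
and define a symmetric bilinear form $P$ by
\[
P(\chi_i,\chi_j)=B(w_i,w_j)\quad(i\neq j),\qquad
P(\chi_i,\chi_i)=-\sum_{j\neq i}B(w_i,w_j).
\]
The field $X(v)$ of a polynomial $v$ in $\chi_1,\dots,\chi_h$ is defined by expanding
\begin{equation}\label{wick}
X(e^\alpha)=e^{P(\alpha,\alpha)/2}\,e^{X^-_\alpha}\,e^{X^+_\alpha}
\end{equation}
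in powers of the $\alpha_i$. We extend $X$ linearly, allowing the coefficients of $v$ to
depend on $\epsilon$ and on the roots. When $X(v)$ is applied to a polynomial in $T$, the
coefficient of each monomial is a finite sum. By \eqref{tame}, $X(v)\A_s$ is thus well
defined, order by order in $\epsilon$.

We need two properties. First, by \eqref{xi} and the choice of $P(\chi_i,\chi_i)$, the
RHS of \eqref{wick} does not change if a multiple of $e_1=\chi_1+\cdots+\chi_h$ is added
to $\alpha$. Hence $X$ vanishes on the ideal generated by $e_1$. Second, since
$\xi_N^{(-1)}=x$, replacing every $\chi_j$ by $\chi_j+w_j/\epsilon$ in \eqref{wick} amounts
to replacing $q_{k,a}$ by $t_{k,a}$ in $X^-_\alpha$. Therefore the operators
\begin{equation}\label{XJs}
X_J:=X\Big(\prod_{j\in J}(\chi_j+w_j/\epsilon)\Big),
\end{equation}
written in the variables $T$, are independent of $\epsilon$. At $s=0$ we have
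\eqref{xi0} and $B(w_i,w_j)=P_{ij}$, so $X_J$ and $X(e_r)$ are the operators of the
Introduction.

\subsection{Regularity at the critical values}

Let $s$ be generic, and let $x=x(\zeta)$ be the parametrisation near the $i$-th critical
point. For $\lambda=h(u_i+\zeta^2/2)$ we number the roots so that $w_1=x(\zeta)$ and
$w_2=x(-\zeta)$. The roots $w_3,\dots,w_h$ are even holomorphic functions of $\zeta$ which
stay away from the critical points. Put $\beta=\chi_1-\chi_2$.

For a rational function $f$, the Laurent series $f[\beta]$ is odd in $\zeta$. The operator
$D=\zeta^{-1}\partial_\zeta$ is invertible on odd Laurent series, and
$D^{-l}\zeta^{-1}=\zeta^{2l-1}/(2l-1)!!$. In the notation of \eqref{R} we have
$\xi_a^{(0)}[\beta]=2\sum_lc_{a,2l}\zeta^{2l-1}$, and so
\begin{equation}\label{xibeta}
\xi_a^{(n)}[\beta]=2\sum_{l\geq 0}(2l-1)!!\,c_{a,2l}\,D^{n-l}\zeta^{-1},\qquad n\in\Z .
\end{equation}
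In particular $\xi_a^{(-k)}[\beta]=O(\zeta^{2k-1})$, so $X_\beta^-$ is a Laurent series in
$\zeta$ whose coefficients are polynomials in $T$.

\begin{lemma}\label{le:comm}
As Laurent series in $\zeta$ with coefficients in $\C[y,1/F'(y)]$,
\[
\sum_{k,a}(-1)^{k+1}\xi^{(k+1)}_{h-a}(y)\ \xi_a^{(-k)}[\beta]=B(y,w_1)-B(y,w_2).
\]
\end{lemma}

\begin{proof}
Apply $D_y+\zeta^{-1}\partial_\zeta$. The LHS telescopes to
$-\sum_a\xi^{(1)}_{h-a}(y)\,\xi_a^{(1)}[\beta]$, and the RHS gives the same by
\eqref{B2}. Both sides are odd in $\zeta$. The operator is injective on odd series,
because it turns a leading term $c(y)\zeta^n$ into $n\,c(y)\zeta^{n-2}$.
\end{proof}

\begin{lemma}\label{le:vir}
The series $X(\beta^2)\A_s$ has no negative powers of $\zeta$.
\end{lemma}

\begin{proof}
The field $\varphi(\zeta)$ in the variables $Q^i_k$ is the quantisation of
$\mathbf{f}=\sum_{n\in\Z}(D^{n+1}\zeta^{-1})(-z)^nE_i$. The field $Y(\zeta):=X(\beta)$ is
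the quantisation of $\sum_{n,a}\xi_a^{(n+1)}[\beta]\,(-z)^n\phi_{h-a}$, which equals
$2R\,\mathbf{f}$ by \eqref{R} and \eqref{xibeta}. Applying \eqref{conj} to the coefficient
of each power of $\zeta$, we get
\begin{equation}\label{YR}
Y(\zeta)\,\widehat{R}=\widehat{R}\ 2\varphi(\zeta).
\end{equation}

Next we express $X(\beta^2)$ through $Y$. Let $\tilde\zeta$ be a second variable, let
$\tilde w_j$ be the corresponding roots, and put $\delta=(\tilde\zeta^2-\zeta^2)/2$. By
Lemma \ref{le:comm} with $y=\tilde w_1,\tilde w_2$,
\[
Y(\tilde\zeta)Y(\zeta)={:}Y(\tilde\zeta)Y(\zeta){:}+\sum_{j,l=1}^2(-1)^{j+l}B(\tilde w_j,w_l),
\]
where the sum is expanded for $|\zeta|<|\tilde\zeta|$. Each term of the sum becomes
holomorphic at the origin after multiplication by $\zeta\tilde\zeta\delta^2$. So
$\delta^2\,Y(\tilde\zeta)Y(\zeta)$, applied to a polynomial, is a power series in
$\zeta,\tilde\zeta$ divided by a power of $\zeta\tilde\zeta$, and it can be expanded at
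$\tilde\zeta=\zeta$. By \eqref{B1},
\[
B(\tilde w_j,w_j)=\delta^{-2}-\sum_{l\neq j}B(\tilde w_j,w_l)
=\delta^{-2}+P(\chi_j,\chi_j)+O(\tilde\zeta-\zeta).
\]
Since $X(\beta^2)={:}Y(\zeta)^2{:}+P(\beta,\beta)$, it follows that
\[
\delta^2\,Y(\tilde\zeta)Y(\zeta)=2+\delta^2X(\beta^2)+O\big((\tilde\zeta-\zeta)^3\big).
\]
In the special case $F=x^2/2$ we have $Y=2\varphi$ and $P(\beta,\beta)=\zeta^{-4}$, so the
same formula relates $2\varphi$ to $4\,{:}\varphi^2{:}+\zeta^{-4}$. Using \eqref{YR} twice,
we conclude that
\[
X(\beta^2)\,\widehat{R}=\widehat{R}\,\big(4\,{:}\varphi(\zeta)^2{:}+\zeta^{-4}\big).
\]
The field $\varphi$ is invariant under the rescaling of $\hbar$ and $Q^i$ in \eqref{anc},
so the lemma follows from \eqref{vir}.
\end{proof}

\begin{theorem}\label{th:poly}
For generic $s$ and $0\leq r\leq h$, every coefficient of $X(e_r)\A_s$, as a series in
$\epsilon$ and $T$, is a polynomial in $\lambda$.
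\end{theorem}

\begin{proof}
Such a coefficient is a symmetric rational function of the roots, finite when they are
distinct. So it is a rational function of $\lambda$, and we only have to exclude poles at
the points $\lambda=hu_i$. We keep the notation above. Modulo $e_1$,
\[
\chi_1+\chi_2\equiv-(\chi_3+\cdots+\chi_h),\qquad
4\chi_1\chi_2\equiv(\chi_3+\cdots+\chi_h)^2-\beta^2 .
\]
Hence $e_r\equiv v_0+v_1\beta^2$ with $v_0,v_1\in\C[\chi_3,\dots,\chi_h]$.

Let $\gamma$ be a linear combination of $\chi_3,\dots,\chi_h$. Lemma \ref{le:comm} with
$y=w_3,\dots,w_h$ says that $[X^+_\gamma,X^-_\beta]=P(\gamma,\beta)$, as operators on
Laurent series in $\zeta$ with coefficients polynomial in $T$. By \eqref{wick}, this gives
$X(e^{\gamma+c\beta})=X(e^\gamma)X(e^{c\beta})$ as series in $\gamma$ and $c$. Therefore
\[
X(e_r)\A_s=X(v_0)\,\A_s+X(v_1)\,X(\beta^2)\A_s .
\]
In view of Lemma \ref{le:vir}, it remains to see that the coefficients of $X(v_0)$ and
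$X(v_1)$ are holomorphic at $\zeta=0$. They are polynomials in $\xi_a^{(n)}(w_j)$ and
$P(\chi_j,\chi_l)$ with $j,l\geq 3$. The roots $w_1,w_2$ enter only through the sums
$B(w_j,w_1)+B(w_j,w_2)$ in $P(\chi_j,\chi_j)$. These sums are even in $\zeta$ and have at
most a simple pole, so they are holomorphic.
\end{proof}

\subsection{The global recursion}

For any $s$ and any polynomial $f(x)$, put
\[
K_f=\sum_{i=1}^h\sum_{J\not\ni i}\frac{f(w_i)}{\prod_{j\in J}(w_i-w_j)}\,
\epsilon^{|J|}X_{J\cup\{i\}} .
\]

\begin{lemma}\label{le:pf}
We have
\[
K_f=\sum_{r=0}^h\epsilon^{r-1}C_r(\lambda)\,X(e_r),\qquad
C_r(\lambda)=\sum_{k\geq 0}\lambda^k\oint\frac{f(x)\,x^{h-r}}{(hF(x))^{k+1}}\,dx .
\]
The $C_r$ are polynomials in $\lambda$.
\end{lemma}

\begin{proof}
Put $\theta_j=\epsilon\chi_j+w_j$ and decompose into partial fractions with respect to $x$:
\begin{equation}\label{pf}
\frac{\sum_r\epsilon^re_r\,x^{h-r}}{hF(x)-\lambda}
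=\prod_{j=1}^h\Big(1+\frac{\theta_j}{x-w_j}\Big)
=1+\sum_{i=1}^h\frac{\theta_i}{x-w_i}\prod_{j\neq i}\Big(1+\frac{\theta_j}{w_i-w_j}\Big).
\end{equation}
Multiply by $f(x)\,dx$, integrate over a large circle, and apply $X$. The LHS gives
$\sum_r\epsilon^rC_r\,X(e_r)$, and the RHS gives $\epsilon K_f$ by \eqref{XJs}. The integrals
in $C_r$ vanish for large $k$, because the integrand is then $O(x^{-2})$.
\end{proof}

\begin{theorem}\label{th:global}
The coefficients of $\A_s$ extend to entire functions of $s$. For every $s\in\C^N$ and
every polynomial $f$,
\begin{equation}\label{global}
\oint K_f\,\A_s\,d\lambda=0 .
\end{equation}
\end{theorem}

\begin{proof}
For generic $s$, the integrand is polynomial in $\lambda$ by Lemma \ref{le:pf} and Theorem
\ref{th:poly}, which proves \eqref{global}. The coefficients of the operator
$\oint K_f\,d\lambda$ are entire in $s$, because $K_f$ is symmetric in the roots and the
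roots are distinct for large $|\lambda|$, locally uniformly in $s$. So once $\A_s$ is
extended, \eqref{global} holds for all $s$ by continuity.

To extend $\A_s$, take $f=\xi_a^{(-m-1)}$, which is polynomial in $s$ as well. We claim that
\begin{equation}\label{lead}
\frac1h\oint K_f\,d\lambda=\frac{\partial}{\partial T_{m,a}}+\sum_{r=1}^N\epsilon^rM^{(r)}_{m,a},
\end{equation}
where $M^{(r)}_{m,a}$ collects the terms with $|J|=r$ and is independent of $\epsilon$. We
have to compute the terms with $J=\emptyset$, and we do so in the variable $x=w_i$, with
$d\lambda=h\,dF$. The coefficient of $T_{k,b}$ is $\oint f\,\xi_b^{(-k)}F'\,dx$, which
vanishes since the integrand is a polynomial. The coefficient of
$\partial/\partial T_{k,b}$ is, after integration by parts,
\[
(-1)^{k+1}\oint\xi_a^{(-m-1)}\,\xi_{h-b}^{(k+1)}\,dF=\oint\xi_a^{(k-m)}\,p_{h-b}\,dx .
\]
The last integrand is a polynomial for $k<m$ and is $O(x^{-2})$ for $k>m$. For $k=m$ the
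integral is $\delta_{a,b}$ by \eqref{flat}. This proves \eqref{lead}.

For generic $s$, equation \eqref{global} now reads
\[
\frac{\partial A_d}{\partial T_{m,a}}=-\sum_{r=1}^{\min(N,d)}M^{(r)}_{m,a}\,A_{d-r}.
\]
We have $A_0=1$ and $A_d(0)=0$ for $d>0$. By \eqref{tame}, each $A_d$ involves only finitely
many monomials, independently of $s$. Induction on $d$ shows that the coefficients of $A_d$
are restrictions of entire functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $s=0$ and $f=x^{(m+1)h-a}$. Since $w_j=\eta^j\lambda^{1/h}$, formula \eqref{L} reads
\begin{equation}\label{LK}
L_{m,a}=\frac{1}{h\epsilon}\,\Res_{\lambda=0}K_f\,d\lambda .
\end{equation}
As $\D=\A_0$, equation \eqref{global} gives $L_{m,a}\D=0$.
\end{proof}

\section{The recursion as a set of $\W$-constraints}

\subsection{Proof of Theorem \ref{t2}}

We apply Lemma \ref{le:pf} with $s=0$ and $f=x^{(m+1)h-a}$. The coefficient of $\lambda^k$
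in $C_r$ is $\oint x^{(m+1-k)h-a-r}\,dx$. It is $1$ if $a+r-1=(m+1-k)h$, and $0$ otherwise.
Since $0\leq a+r-1<2h$, the only solutions are $(r,k)=(h+1-a,m)$ and, when $a=1$,
$(r,k)=(0,m+1)$. Hence
\[
K_f=\epsilon^{h-a}\lambda^mX(e_{h+1-a})+\delta_{a,1}\,\epsilon^{-1}\lambda^{m+1}.
\]
The second term has no residue, and the theorem follows from \eqref{LK}. \qed

\subsection{Example}

As a check on the normalisations, take $m=1$ and $a=N$. Since $X(e_1^2)=0$, the normally
ordered part of $X(e_2)$ is $-\frac12\sum_j{:}X(\chi_j)^2{:}$. The remaining part is
$\sum_{i<j}P_{ij}=-h(h^2-1)/(24\lambda^2)$. So Theorem \ref{t2} gives
\[
L_{1,N}=-\sum_{k,a}((k+1)h-a)\,q_{k,a}\frac{\partial}{\partial q_{k,a}}-\frac{h^2-1}{24}.
\]
At $\mathbf{t}=0$ the equation $L_{1,N}\D=0$ yields $\partial\F^{(1)}/\partial t_{1,N}=N/24$,
as it must for a cohomological field theory of rank $N$.

\end{document}
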